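# MONOTONE POWER OF THE SPACING TEST FOR LEAST-ANGLE REGRESSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spacing test detects a signal in the Gaussian linear model by comparing the first two knots of the least-angle regression (LARS) path. Azaïs, De Castro and Mourareau proved that it is unbiased. They also showed that its power is monotone for two predictors, and that its $p$-value has a decreasing density for orthogonal predictors. We remove both restrictions. For every normalized design and every level $\alpha$, the power increases strictly from $\alpha$ to $1$ along every ray of alternatives, and the $p$-value has a strictly decreasing density under every alternative.

We also replace the lower bound $\alpha$ on the power by a non-asymptotic bound that is sharp in high dimensions. When the largest mean correlation is at least $r\sqrt{2\log p}$, the worst-case power tends to $\alpha^{1/\max(r,1)}$. Finally, we show that unbiasedness fails both for unnormalized predictors and for the $t$-spacing test, and that the monotonicity does not extend to likelihood ratios.

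## 1. INTRODUCTION

The lasso [Tib96] and the LARS algorithm [EHJT04] bring predictors into a regression model one at a time, at values of the penalty called *knots*. A wide gap between the first two knots suggests that the first selected predictor carries signal. Post-selection inference has turned this observation into a test whose level is exact for any number of predictors and any correlations between them [TLT16, TTLT16].

The power of this test is harder to understand. A stronger signal may raise the second knot as well as the first, and the acceptance region is not convex, so Anderson's theorem [And55] does not give monotonicity. We show that amplifying the signal nevertheless always helps, and we determine how much power can be guaranteed.

**1.1. Testing the global null with two knots.** We observe
$$Y=X\beta^\star+\xi,\qquad \xi\sim\mathcal N_n(0,\Sigma),$$
where $X\in\mathbb R^{n\times p}$, $p\ge2$, and $\Sigma$ is known. The correlations $U:=X^\top Y$ have law $\mathcal N_p(\mu,R)$, with $\mu:=X^\top X\beta^\star$ and $R:=X^\top\Sigma X$. The problem is to test $\mathbb H_0:\mu=0$ against $\mathbb H_1:\mu\ne0$. Our standing assumption is
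$$R_{ii}=1\quad\text{and}\quad |R_{ij}|<1\qquad\text{for all } i\ne j. \tag{H}$$
The first condition normalizes the predictors, and the second ensures that the denominators below do not vanish. The matrix $R$ may be singular.

Let $(\hat\imath,\hat\varepsilon)$ be the almost surely unique index and sign such that $\hat\varepsilon U_{\hat\imath}=\|U\|_\infty$. The first two knots are
$$\lambda_1:=\|U\|_\infty,\qquad \lambda_2:=\max_{j\ne\hat\imath,\ \varepsilon=\pm1}\frac{\varepsilon(U_j-R_{j\hat\imath}U_{\hat\imath})}{1-\varepsilon\hat\varepsilon R_{j\hat\imath}}.$$
Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi:=1-\Phi$. The *spacing statistic*
$$S:=\bar\Phi(\lambda_1)/\bar\Phi(\lambda_2)$$
is uniform on $[0,1]$ under $\mathbb H_0$. The test of level $\alpha$ rejects when $S\le\alpha$, and its power is
$$\pi_\mu(\alpha):=\mathbb P_\mu\{S\le\alpha\}.$$

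**1.2. Monotonicity of the power.** The main theorem of [ADM18] states that $\pi_\mu(\alpha)\ge\alpha$. It compares each alternative with the null. Our first result compares any two alternatives on the same ray.

**Theorem 1** (Monotone power). *Assume* (H), *and let $\mu\ne0$ and $\alpha\in(0,1)$. Then*
$$\frac{d}{dt}\pi_{t\mu}(\alpha)>0\quad\text{for all }t>0,\qquad\text{and}\qquad\lim_{t\to\infty}\pi_{t\mu}(\alpha)=1.$$
*In particular, the test is strictly unbiased: $\pi_\mu(\alpha)>\alpha$.*

The second result strengthens unbiasedness in the other variable.

**Theorem 2** (Decreasing density). *Assume* (H) *and let $\mu\ne0$. Then $S$ has a continuously differentiable density $f_\mu$ on $(0,1]$, and $f_\mu'<0$. Consequently $\alpha\mapsto\pi_\mu(\alpha)$ is strictly concave, and $\{S\le\alpha\}$ is uniformly most powerful among the level-$\alpha$ tests that depend on the data through $S$ only.*

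The method also shows that the covariance test of [LTTT14] has monotone power (Corollary 2).

**1.3. A sharp lower bound.** For $\ell\ge0$ and $\alpha\in(0,1]$, set
$$G_\alpha(\ell):=\bar\Phi^{-1}(\alpha\bar\Phi(\ell)),\qquad h_\alpha(\ell):=G_\alpha(\ell)-\ell,$$
so that $\{S\le\alpha\}=\{\lambda_1\ge G_\alpha(\lambda_2)\}$. Let $q_\mu$ be the quantile function of $\|U\|_\infty$ under $\mathbb P_\mu$. Anderson's theorem gives $q_\mu\ge q_0$, so the integral in the next statement is at least one.

**Theorem 3** (Worst-case power). *Let $\alpha\in(0,1)$. Under* (H), *for every $\mu\in\mathbb R^p$,*
$$\pi_\mu(\alpha)\ \ge\ \alpha\int_0^1\exp\Big[\big(q_\mu(u)-q_0(u)\big)\,h_\alpha\big(q_\mu(u)\big)\Big]\,du. \tag{1}$$
*Moreover, for every $r>0$,*
$$\lim_{p\to\infty}\ \inf\Big\{\pi_\mu(\alpha):\ R\text{ satisfies (H)},\ \|\mu\|_\infty\ge r\sqrt{2\log p}\Big\}=\alpha^{1/\max(r,1)}. \tag{2}$$
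*The limit is the same if the infimum is restricted to $R=\mathrm{Id}_p$.*

Thus the spacing test is uniformly consistent over the alternatives $\|\mu\|_\infty\ge c_p$ if and only if $c_p/\sqrt{\log p}\to\infty$. For Bonferroni's test, any fixed $r>1$ is enough.

**1.4. Limits to further extensions.** One may hope to drop the normalization, to let the variance be unknown, or to merge Theorems 1 and 2 into a monotone likelihood ratio property. None of these is possible for the existing tests.

**Proposition 4.** *Let $\alpha\in(0,1)$.*

(a) *There are $2\times2$ designs, with $\Sigma=\mathrm{Id}_2$ and column norms arbitrarily close to one, for which the level-$\alpha$ Kac-Rice test of* [TLT16], *the unnormalized version of the spacing test, is biased.*

(b) *The level-$\alpha$ $t$-spacing test of* [ADM18] *is biased for every design satisfying the assumptions of* [ADM18, Theorem 3].

(c) *If $p=2$, $R_{12}\in(0,1)$ and $\mu=(1,1)$, then $f_{2t\mu}/f_{t\mu}$ is not monotone for large $t$.*

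Part (b) answers negatively a question raised by the simulations of [ADM18, Section 1.5].

**1.5. Previous works.** The spacing test comes from [TLT16, TTLT16] and is an exact counterpart of the covariance test [LTTT14]. The closest work to ours is [ADM18]. Besides unbiasedness, it proves monotonicity along rays for $p=2$ (Corollary 2 there), by a symmetry argument that its authors note is confined to the plane. It also proves that the density is decreasing when $R=\mathrm{Id}_p$ (Theorem 2 there). We use its description of the joint law of the knots and its power formula, recalled in (4) and (9).

Later work compares tests built on different knots for orthogonal designs [AD22], constructs spacing tests for Gaussian fields [ADM20, ADD24], and bounds their power in the spiked tensor model [ADD26]. We know of no earlier version of Theorems 1–3 for general designs.

Our main tool, Proposition 5, uses the Prékopa-Leindler inequality together with a tangent-plane bound on a convex potential. This device is due to Bobkov and Ledoux [BL00], following Maurey; see also [CE17, Proposition 1] and [CK15]. What is specific here is the choice of potential, its comparison with its own reflection, and the fact that the weights arising from the spacing test are Gaussian mixtures.

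**1.6. Organization of the paper.** Section 2 proves the monotonicity statements. Section 3 proves Theorem 3 and the limit in Theorem 1. Section 4 contains the counterexamples. The Appendix recalls two classical tools and establishes the properties of Mills' ratio that we need.

## 2. MONOTONICITY OF THE POWER

**2.1. Model and notation.** We work with signed indices $a=(i,\varepsilon)$, and write $-a:=(i,-\varepsilon)$, $U_a:=\varepsilon U_i$ and $\mu_a:=\varepsilon\mu_i$. Let $x_a$ be $\varepsilon$ times the $i$-th column of $R^{1/2}$. These are distinct unit vectors, and we may take
$$U_a=\langle x_a,Z\rangle+\mu_a,\qquad Z\sim\mathcal N_p(0,\mathrm{Id}_p).$$
Pairs $(a,b)$ always satisfy $b\ne\pm a$. Set $\rho_{ab}:=\langle x_a,x_b\rangle$ and
$$L_{ab}:=\frac{U_b-\rho_{ab}U_a}{1-\rho_{ab}}=U_a-\frac{U_a-U_b}{1-\rho_{ab}},\qquad L_a:=\max_{b}L_{ab}. \tag{3}$$
Since $L_{ab}$ and $L_{a,-b}$ have opposite signs, $L_a\ge0$.

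The linear part of $L_{ab}$ is given by the nonzero vector $(x_b-\rho_{ab}x_a)/(1-\rho_{ab})$. This vector is orthogonal to $x_a$, so $L_a$ is independent of $U_a$. Its squared norm is $(1+\rho_{ab})/(1-\rho_{ab})$, so it determines $\rho_{ab}$ and then $x_b$. Hence the maximum defining $L_a$ is almost surely attained at a single $b$.

Put $\hat a:=(\hat\imath,\hat\varepsilon)$. By (3), $\{U_a=\|U\|_\infty\}=\{U_a\ge L_a\}$, and on this event $(\lambda_1,\lambda_2)=(U_a,L_a)$ almost surely. Therefore, as in [ADM18, Lemma 1], whenever the left side is defined,
$$\mathbb E_\mu\,\psi(\hat a,\lambda_1,\lambda_2)=\sum_a\mathbb E_\mu\int_{L_a}^\infty\psi(a,\ell,L_a)\,\varphi(\ell-\mu_a)\,d\ell. \tag{4}$$

Define finite measures $\kappa_{ab}$ and $\kappa_a$ on $[0,\infty)$ by
$$\int w\,d\kappa_{ab}:=\mathbb E_\mu\big[w(L_a)\,\varphi(L_a-\mu_a)\mathbb 1_{\{L_a=L_{ab}\}}\big],\qquad\kappa_a:=\sum_b\kappa_{ab}.$$
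Thus $\int w\,d\kappa_a=\mathbb E_\mu[w(L_a)\varphi(L_a-\mu_a)]$, and each $\kappa_a$ has positive mass.

**Lemma 1.** *The measure $\kappa_{ab}$ has density*
$$\ell\mapsto(1-\rho_{ab})\,p_{(U_a,U_b)}(\ell,\ell)\ \mathbb P_\mu\{\|U\|_\infty\le\ell\mid U_a=U_b=\ell\},$$
*where $p_{(U_a,U_b)}$ is the joint density and the conditional law is given by Gaussian regression. In particular, $\kappa_{ab}=\kappa_{ba}$.*

*Proof.* Let $Z'$ be the projection of $Z$ onto $\{x_a,x_b\}^\perp$. The variables $U_a$, $L_{ab}$ and $Z'$ are independent and determine $Z$. Moving $Z$ along $x_a$ does not change $L_a$, so $L_a=\Lambda(L_{ab},Z')$ for some function $\Lambda$. The density of $\kappa_{ab}$ is then
$$\varphi(\ell-\mu_a)\,p_{L_{ab}}(\ell)\ \mathbb P\{\Lambda(\ell,Z')\le\ell\}.$$
As $U_b=\rho_{ab}U_a+(1-\rho_{ab})L_{ab}$, the product of the first two factors is $(1-\rho_{ab})p_{(U_a,U_b)}(\ell,\ell)$. To evaluate $\Lambda(\ell,Z')$ we are free to choose $U_a=\ell$, and then $U_b=\ell$. The event in the last factor becomes $\{L_a\le U_a\}$, that is, $\{\|U\|_\infty\le\ell\}$. □

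**2.2. An inequality for the second knot.** Let $\mathcal M$ be the class of *Gaussian mixtures*, namely the functions
$$w(\ell)=\int_{[0,\infty)}e^{-\theta\ell^2/2}\,\varrho(d\theta),\qquad\ell\ge0,$$
where $\varrho$ is a finite nonnegative measure. This class is stable under sums and products, and its nonzero elements are positive.

**Proposition 5.** *Under* (H), *for every $\mu\in\mathbb R^p$ and every $w\in\mathcal M$,*
$$\sum_a\mu_a\int w\,d\kappa_a\ \ge\ 0.$$

*Proof.* By Fubini's theorem it suffices to treat $w(\ell)=e^{-\theta\ell^2/2}$, and by continuity we may assume $\theta>0$.

**Step 1:** For $z\in\mathbb R^p$, set
$$N(z):=\max_a\big(\langle x_a,z\rangle+\mu_a\big)=\max_a\big|\langle x_a,z\rangle+\mu_a\big|,$$
and let $a(z)$ be a measurable choice of maximizer in the first expression. Define
$$V(z):=\frac{\|z\|_2^2}2+\frac{\theta N(z)^2}2,\qquad g(z):=\frac{2\theta}{1+\theta}\,\mu_{a(z)}\big((1+\theta)N(z)-\mu_{a(z)}\big).$$

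Fix $z$, and write $a=a(z)$, $N=N(z)$ and $\zeta:=z+\theta Nx_a$. Let $d\in\mathbb R^p$ and $\delta:=\langle x_a,d\rangle$. Keeping only the index $a$ in the maximum gives
$$N(z+d)\ge|N+\delta|,\qquad N(-z-d)\ge|N+\delta-2\mu_a|.$$
The first bound yields
$$V(z+d)\ge V(z)+\langle\zeta,d\rangle. \tag{5}$$
The second, with $\|d\|_2\ge|\delta|$, yields
$$V(-z-d)\ge V(z)+\langle\zeta,d\rangle-2\theta N\mu_a+\frac{\delta^2}2+\frac{\theta(\delta-2\mu_a)^2}2.$$
The minimum over $\delta$ of the sum of the last two terms is $2\theta\mu_a^2/(1+\theta)$. Hence
$$V(-z-d)\ge V(z)+\langle\zeta,d\rangle-g(z). \tag{6}$$

**Step 2:** Let $s\in(0,1)$, $z_0,z_1\in\mathbb R^p$ and $z:=(1-s)z_0+sz_1$. Use (5) with $d=z_0-z$ and (6) with $d=z_1-z$. The terms in $\zeta$ cancel in the convex combination, so
$$(1-s)V(z_0)+sV(-z_1)\ge V(z)-sg(z).$$
The functions $e^{-V(z)}$ and $e^{-V(-z)}$ have the same integral. The Prékopa-Leindler inequality (Lemma 2) therefore gives
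$$\int e^{-V+sg}\ge\int e^{-V}.$$
Since $g$ grows at most linearly, we may differentiate at $s=0$. We obtain $\int ge^{-V}\ge0$, that is,
$$\mathbb E_\mu\Big[\mu_{\hat a}\big((1+\theta)\lambda_1-\mu_{\hat a}\big)e^{-\theta\lambda_1^2/2}\Big]\ge0. \tag{7}$$

**Step 3:** For every $L\ge0$,
$$\int_L^\infty\big((1+\theta)\ell-\mu_a\big)e^{-\theta\ell^2/2}\varphi(\ell-\mu_a)\,d\ell=e^{-\theta L^2/2}\varphi(L-\mu_a).$$
By (4), the left side of (7) equals $\sum_a\mu_a\int e^{-\theta\ell^2/2}\,d\kappa_a$. □

**Corollary 1.** *Let $\mu\ne0$, let $w\in\mathcal M$ be nonzero, and let $h$ be a bounded, positive, measurable function. Then*
$$\sum_a\mu_a\int w\,e^{\mu_ah}\,d\kappa_a>0.$$

*Proof.* We have $\mu_ae^{\mu_ah}\ge\mu_a$, strictly if $\mu_a\ne0$. Since $w>0$ and every $\kappa_a$ has positive mass, the claim follows from Proposition 5. □

**2.3. Derivative of the power along a ray.** We treat a general rejection boundary.

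**Proposition 6.** *Assume* (H). *Let $G$ be a $C^1$ function on $[0,\infty)$ with $G(\ell)>\ell$ and $0\le G'<1$, and suppose that*
$$\omega_G:=(1-G')\,\frac{\varphi\circ G}{\varphi}\in\mathcal M.$$
*Then, for every $\mu\ne0$, the function $\Pi(t):=\mathbb P_{t\mu}\{\lambda_1\ge G(\lambda_2)\}$ is Lipschitz on $[0,\infty)$ and has a positive derivative at every $t>0$.*

*Proof.* Rescaling $\mu$, it is enough to compute the derivative at $t=1$. The function $h(\ell):=G(\ell)-\ell$ is positive and decreasing, hence bounded.

**Step 1:** Keep $Z$ fixed, and let $L_a(t)$ be the value of $L_a$ when the mean is $t\mu$. By (4),
$$\Pi(t)=\sum_a\mathbb E\,\bar\Phi\big(G(L_a(t))-t\mu_a\big). \tag{8}$$
Each integrand is Lipschitz in $t$, with a deterministic constant. Almost surely, the index $b$ attaining $L_a(1)$ is unique. By (3), $L_a(t)$ is then affine near $t=1$, with slope $\mu_a-(\mu_a-\mu_b)/(1-\rho_{ab})$. Dominated convergence gives
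$$\Pi'(1)=\sum_{a,b}\mathbb E_\mu\Big[\varphi\big(G(L_a)-\mu_a\big)\Big(\big(1-G'(L_a)\big)\mu_a+G'(L_a)\frac{\mu_a-\mu_b}{1-\rho_{ab}}\Big)\mathbb 1_{\{L_a=L_{ab}\}}\Big].$$

**Step 2:** Observe that
$$\varphi(G(\ell)-\mu_a)=\varphi(\ell-\mu_a)\,\frac{\varphi(G(\ell))}{\varphi(\ell)}\,e^{\mu_ah(\ell)}.$$
Insert this identity and, using Lemma 1, group the pairs $(a,b)$ and $(b,a)$ in the second term. This gives
$$\Pi'(1)=\sum_a\mu_a\int\omega_G\,e^{\mu_ah}\,d\kappa_a+\frac12\sum_{a,b}\int G'\,\frac{\varphi\circ G}{\varphi}\ \frac{(\mu_a-\mu_b)(e^{\mu_ah}-e^{\mu_bh})}{1-\rho_{ab}}\,d\kappa_{ab}.$$
The first sum is positive by Corollary 1. Every integrand in the second sum is nonnegative. □

**2.4. The spacing test.** Let $M:=\bar\Phi/\varphi$ denote Mills' ratio.

*Proof of Theorem 1.* By Lemma 4(iii), Proposition 6 applies to $G=G_\alpha$. This proves the first assertion. Strict unbiasedness follows because $\pi_0(\alpha)=\alpha$. The limit is obtained in Section 3.2. □

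*Proof of Theorem 2.* By (4), $\pi_\mu(\alpha)=\sum_a\mathbb E_\mu\bar\Phi(G_\alpha(L_a)-\mu_a)$ for $\alpha\in(0,1]$. As $\partial_\alpha G_\alpha(\ell)=-\bar\Phi(\ell)/\varphi(G_\alpha(\ell))$, we have
$$\partial_\alpha\bar\Phi(G_\alpha(\ell)-\mu_a)=\varphi(\ell-\mu_a)\,M(\ell)\,e^{\mu_ah_\alpha(\ell)}.$$
Using Lemma 4(i) for a second differentiation,
$$f_\mu(\alpha)=\sum_a\int M\,e^{\mu_ah_\alpha}\,d\kappa_a,\qquad f_\mu'(\alpha)=-\frac1\alpha\sum_a\mu_a\int M\cdot(M\circ G_\alpha)\,e^{\mu_ah_\alpha}\,d\kappa_a.$$
Both integrands are continuous in $\alpha$ and bounded, locally uniformly in $\alpha\in(0,1]$. This justifies the differentiations and shows that $f_\mu$ is $C^1$.

By Lemma 4(ii), $M\cdot(M\circ G_\alpha)\in\mathcal M$. For $\alpha<1$, Corollary 1 then gives $f'_\mu(\alpha)<0$.

For $\alpha=1$, we have $-f'_\mu(1)=\sum_a\mu_a\int M^2d\kappa_a$. Since $M^2$ vanishes at infinity, its mixing measure is carried by $(0,\infty)$. It is therefore enough to check that (7) is strict when $\theta>0$ and $\mu\neq0$. In the notation of Proposition 5, set
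$$\tilde g(z):=\sup_{d}\big\{V(z)+\langle\zeta,d\rangle-V(-z-d)\big\}.$$
This supremum is attained. Moreover $V(z)-V(-z)\le\tilde g(z)\le g(z)$, and (6) holds with $\tilde g$ in place of $g$. Step 2 of that proof thus gives $\int\tilde ge^{-V}\ge0$.

It remains to find an open set on which $\tilde g<g$. Equality at $z$ requires equality in (6) for some $d$. This forces $d=2\mu_ax_a/(1+\theta)$ and
$$N(-z-d)=|N(z)+\langle x_a,d\rangle-2\mu_a|.$$
Suppose that this holds almost everywhere. By continuity it then holds on each closed cell $C_a:=\{z:\langle x_a,z\rangle+\mu_a=N(z)\}$. Put $\mathcal T(z):=z+2\mu_ax_a/(1+\theta)$ for $z$ in the interior of $C_a$. The convex function $W(y):=V(-y)$ then has $z+\theta N(z)x_a$ as a subgradient at $\mathcal T(z)$.

Consider a common facet of two cells $C_a$ and $C_b$, and pass to the limit from both sides at a point $z$ of this facet. The function $W-\|\cdot\|_2^2/2=\theta N(-\,\cdot)^2/2$ is convex, and on the two sides it has the tangent minorants $\theta(\langle x_c,\cdot\rangle-\mu_c)^2/2$, $c=a,b$. In terms of $k:=2/(1+\theta)\in(0,2)$ and $N=N(z)$, this reads
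$$|N-(2-k)\mu_a|\ge|N+k\rho_{ab}\mu_a-2\mu_b|,\qquad |N-(2-k)\mu_b|\ge|N+k\rho_{ab}\mu_b-2\mu_a|.$$
If $N$ is unbounded on the facet, we may take $N$ large and remove the absolute values:
$$2(\mu_b-\mu_a)+k(1-\rho_{ab})\mu_a\ge0,\qquad 2(\mu_a-\mu_b)+k(1-\rho_{ab})\mu_b\ge0.$$
Adding these gives $\mu_a+\mu_b\ge0$.

Now let $[x_a,x_b]$ be an edge of the polytope $\operatorname{conv}\{x_c\}$. This polytope is symmetric, has dimension at least two, and has every $x_c$ as a vertex. Far out in a direction exposing this edge, only $a$ and $b$ compete in the maximum, so $C_a$ and $C_b$ share a facet on which $N$ is unbounded. The same holds for the opposite edge. Hence $\mu_a+\mu_b=0$, and both inequalities above are equalities. The first becomes $\big(k(1-\rho_{ab})-4\big)\mu_a=0$, so $\mu_a=0$. Every vertex lies on an edge, so $\mu=0$, a contradiction.

Thus $\tilde g<g$ on a set of positive measure, (7) is strict, and $f_\mu'(1)<0$.

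Finally, $f_0=1$, so $f_\mu$ is the likelihood ratio of $S$. The optimality of $\{S\le\alpha\}$ follows from the Neyman-Pearson lemma. □

**2.5. The covariance test.** At the first step of the path, the statistic of [LTTT14] is $\lambda_1(\lambda_1-\lambda_2)$.

**Corollary 2.** *Under* (H), *for all $\mu\ne0$ and $c>0$, the function $t\mapsto\mathbb P_{t\mu}\{\lambda_1(\lambda_1-\lambda_2)\ge c\}$ is strictly increasing on $[0,\infty)$.*

*Proof.* The event is $\{\lambda_1\ge G(\lambda_2)\}$ with $G(\ell)=(\ell+\sqrt{\ell^2+4c})/2$. The function $h(\ell)=G(\ell)-\ell$ satisfies
$$h(\ell)=\frac14\int_0^{4c}\frac{dv}{\sqrt{\ell^2+v}},\qquad1-G'(\ell)=\frac{h(\ell)}{\sqrt{\ell^2+4c}},\qquad G(\ell)^2-\ell^2=2c-h(\ell)^2.$$
Hence $\omega_G(\ell)=e^{-c}(\ell^2+4c)^{-1/2}\,h(\ell)\,e^{h(\ell)^2/2}$. By Lemma 3 and the exponential series, each factor lies in $\mathcal M$. Apply Proposition 6. □

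## 3. WORST-CASE POWER

This section proves Theorem 3. Throughout, $\tau:=\log(1/\alpha)$.

**3.1. The non-asymptotic bound.**

**Step 1:** Since $G_\alpha'\cdot\varphi\circ G_\alpha=\alpha\varphi$, a change of variable gives
$$\bar\Phi(G_\alpha(L)-\mu_a)=\alpha\int_L^\infty e^{\mu_ah_\alpha(\ell)}\varphi(\ell-\mu_a)\,d\ell.$$
With (4) and (8), we recover [ADM18, Proposition 4]:
$$\pi_\mu(\alpha)=\alpha\,\mathbb E_\mu\exp\big[\mu_{\hat a}h_\alpha(\lambda_1)\big]. \tag{9}$$
By (4), the pair $(\hat a,\lambda_1)$ has density $\sigma_a(\ell):=\varphi(\ell-\mu_a)\mathbb P_\mu\{L_a\le\ell\}$. Thus
$$m(\ell):=\frac{\sum_a\mu_a\sigma_a(\ell)}{\sum_a\sigma_a(\ell)}$$
is a version of $\mathbb E_\mu[\mu_{\hat a}\mid\lambda_1=\ell]$. The conditional Jensen inequality yields
$$\pi_\mu(\alpha)\ge\alpha\int_0^1\exp\big[m(q_\mu(u))\,h_\alpha(q_\mu(u))\big]\,du. \tag{10}$$

**Step 2:** For $c=(c_a)\in\mathbb R^{2p}$, let
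$$F(c):=\mathbb P\{\langle x_a,Z\rangle\le c_a\text{ for all }a\}.$$
This function is log-concave by Lemma 2. On the open set where $c_a+c_{-a}>0$ for all $a$, conditioning on $\langle x_a,Z\rangle$ gives
$$\frac{\partial F}{\partial c_a}(c)=\varphi(c_a)\,\mathbb P\{\langle x_b-\rho_{ab}x_a,Z\rangle\le c_b-\rho_{ab}c_a\text{ for all }b\ne\pm a\}.$$
The Gaussian variables on the right have no atoms, so $F$ is $C^1$ on this set. At the point $c=(\ell-\mu_a)_a$, with $\ell>0$, we have $F(c)=\mathbb P_\mu\{\lambda_1\le\ell\}$ and $\partial F/\partial c_a=\sigma_a(\ell)$.

**Step 3:** Fix $u\in(0,1)$. The function $F$ equals $u$ at both $(q_\mu(u)-\mu_a)_a$ and $(q_0(u))_a$. By log-concavity, $F\ge u$ on the segment joining these points. Its derivative at the first point, in the direction of the second, is therefore nonnegative:
$$\sum_a\sigma_a(q_\mu(u))\big(q_0(u)-q_\mu(u)+\mu_a\big)\ge0.$$
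Hence $m(q_\mu(u))\ge q_\mu(u)-q_0(u)$ for almost every $u$, and (1) follows from (10).

**3.2. Asymptotic lower bound.** Retaining a single signed coordinate bounds $q_\mu$ from below. The union bound $\mathbb P_0\{\lambda_1>x\}\le pe^{-x^2/2}$ bounds $q_0$ from above. Explicitly,
$$q_\mu(u)\ge\|\mu\|_\infty+\Phi^{-1}(u),\qquad q_0(u)\le\sqrt{2\log\big(p/(1-u)\big)}.$$
The exponent in (1) equals $(1-q_0/q_\mu)\,q_\mu h_\alpha(q_\mu)$, and $\ell h_\alpha(\ell)\to\tau$ by Lemma 4(i).

For a fixed design and the mean $t\mu$, the exponent tends to $\tau$ for each $u$ as $t\to\infty$. Fatou's lemma gives $\pi_{t\mu}(\alpha)\to\alpha e^\tau=1$, which completes the proof of Theorem 1.

Now let $r>1$, and take any sequence of designs and means with $p\to\infty$ and $\|\mu\|_\infty\ge r\sqrt{2\log p}$. For each $u$, the lower limit of the exponent is at least $\tau(1-1/r)$. Fatou's lemma gives $\liminf\pi_\mu(\alpha)\ge\alpha^{1/r}$. For $r\le1$, the required bound is $\pi_\mu(\alpha)\ge\alpha$.

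**3.3. Sharpness.** The infimum in (2) is non-decreasing in $r$, so it is enough to consider $r\ge1$. Fix $r'>r$ and put $b_p:=\sqrt{2\log p}$. Choose
$$R=\mathrm{Id}_p,\qquad\mu_1=rb_p,\qquad\mu_2=\dots=\mu_p=(r'-1)b_p.$$
Here $\lambda_1$ and $\lambda_2$ are the two largest of the $|U_i|$.

Let $Z_{(1)}>Z_{(2)}$ be the two largest of $Z_2,\dots,Z_p$. By classical extreme value theory [LLR83, Chapters 1–2], $Z_{(k)}/b_p\to1$ in probability for $k=1,2$, and $b_p(Z_{(1)}-Z_{(2)})$ converges in law to a standard exponential variable $E$.

In probability, $|U_1|/b_p\to r<r'$ and $\max_{i\ge2}(-U_i)/b_p\to2-r'<r'$. So, with probability tending to one, $\lambda_k=(r'-1)b_p+Z_{(k)}$ for $k=1,2$. Since $\ell M(\ell)\to1$,
$$-\log S=\int_{\lambda_2}^{\lambda_1}\frac{d\ell}{M(\ell)}=(1+o_{\mathbb P}(1))\,r'b_p(\lambda_1-\lambda_2),$$
which converges in law to $r'E$. The power therefore tends to $\mathbb P\{r'E\ge\tau\}=\alpha^{1/r'}$. Letting $r'\downarrow r$ proves (2). □

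## 4. THREE COUNTEREXAMPLES

We prove the three parts of Proposition 4 in turn.

**4.1. Unnormalized predictors.** For $\Sigma=\mathrm{Id}_n$, the Kac-Rice $p$-value of [TLT16, Section 1.1] can be described as follows. Given $Y=y$, let $e$ be the unit vector in the direction of the selected signed column $\hat\varepsilon X_{\hat\imath}$. Let $(s_-,s_+)$ be the interval of those $s$ for which $y+(s-\langle e,y\rangle)e$ selects the same signed column. The $p$-value is
$$\frac{\Phi(s_+)-\Phi(\langle e,y\rangle)}{\Phi(s_+)-\Phi(s_-)}.$$

Denote it by $S_\delta(y)$ for the design $X_1=(1,0)^\top$, $X_2=(1+\delta,-\delta)^\top$, with $\delta>0$. The four selection events are the sectors cut out by the lines $y_1=y_2$ and $2y_1+\delta(y_1-y_2)=0$.

Fix $y$ with $y_1\notin\{0,y_2\}$ and let $\delta\to0$. Then $e\to(\operatorname{sign}y_1,0)$, and
$$S_\delta(y)\to S_0(y):=\frac{\gamma\{x\in I:|x|\ge|y_1|\}}{\gamma(I)}.$$
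Here $\gamma$ is the standard Gaussian measure on $\mathbb R$, and $I$ is the component of $\mathbb R\setminus\{0,y_2\}$ containing $y_1$.

Set $B_v:=\{x:S_0(x,v)\le\alpha\}$ and $D(v):=\int_{B_v}x\,d\gamma(x)$. Since $B_{-v}=-B_v$, the function $D$ is odd.

Let $v>0$ and $z:=\bar\Phi^{-1}(\alpha/2)$. The negative part of $B_v$ is $(-\infty,-z]$. Its positive part has measure $\alpha/2$ and consists of two intervals separated by the gap $(v,G_\alpha(v))$. Up to null sets, $[z,\infty)$ is the only set of measure $\alpha/2$ that maximizes $\int x\,d\gamma$. Hence $D(v)<0$.

Let $P(t)$ be the probability of $\{S_0(Y)\le\alpha\}$ when $Y$ has mean $(t,1)$. Then $P(0)=\alpha$ and
$$P'(0)=\int_0^\infty D(v)\big(\varphi(v-1)-\varphi(v+1)\big)\,dv<0.$$
Choose $t>0$ with $P(t)<\alpha$. By Fatou's lemma,
$$\limsup_{\delta\to0}\mathbb P\{S_\delta\le\alpha\}\le P(t)<\alpha.$$
Since $X$ is invertible, the mean $(t,1)$ is an alternative for every $\delta>0$. This proves (a).

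**4.2. Unknown variance.** The argument is a classical use of invariance and completeness. In [ADM18, Theorem 3], $\Sigma=\sigma^2\mathrm{Id}_n$ and $X$ has rank $n$, so every $m\in\mathbb R^n$ is a possible mean of $Y$. The $t$-spacing statistic $T$ depends only on $Y/\|Y\|_2$, and it is uniform when $m=0$.

Take $\sigma=1$ and draw $m$ uniformly from a sphere centered at the origin. Then $Y/\|Y\|_2$ is uniform on the unit sphere, as under the null. So the continuous function $m\mapsto\mathbb P_m\{T\le\alpha\}$ has average $\alpha$ on every such sphere.

If the test were unbiased, this function would equal $\alpha$ everywhere. Completeness of the Gaussian location family would then give $\mathbb 1_{\{T\le\alpha\}}=\alpha$ almost everywhere, which is impossible. This proves (b).

**4.3. Likelihood ratios.** Let $\rho:=R_{12}>0$ and let the mean be $(t,t)$. If $a$ and $b$ both have positive sign, Lemma 1 shows that $\kappa_{ab}$ is a fixed multiple of the law $\mathcal N(t,\nu)$ restricted to $[0,\infty)$, where $\nu:=(1+\rho)/2$. The other measures $\kappa_{ab}$ have mass $O(e^{-t^2/2})$.

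Insert $M(\ell)=\ell^{-1}-\ell^{-3}+O(\ell^{-5})$ into the formulas for the density and its derivative in Section 2.4. As $t\to\infty$,
$$-\frac{f'_{t\mu}(1)}{f_{t\mu}(1)}=\frac{1+(3\nu-2)t^{-2}+o(t^{-2})}{1+(\nu-1)t^{-2}+o(t^{-2})}=1+\frac{\rho}{t^2}+o(t^{-2}).$$
For large $t$, the ratio $f_{2t\mu}/f_{t\mu}$ thus has a positive derivative at $1$, so it is not non-increasing. It is not non-decreasing either, because that would imply $\pi_{2t\mu}\le\pi_{t\mu}$, contrary to Theorem 1. This proves (c). □

## APPENDIX

**Lemma 2** (Prékopa-Leindler inequality; see [Pré73, BL00]). *Let $s\in(0,1)$, and let $u_0,u_1,u$ be nonnegative measurable functions on $\mathbb R^p$ such that*
$$u((1-s)z_0+sz_1)\ge u_0(z_0)^{1-s}u_1(z_1)^s\qquad\text{for all }z_0,z_1.$$
*Then $\int u\ge(\int u_0)^{1-s}(\int u_1)^s$. In particular, marginals of log-concave functions are log-concave.*

A smooth function $f$ on $(0,\infty)$ is *completely monotone* if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. It is a *Bernstein function* if $f\ge0$ and $f'$ is completely monotone.

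**Lemma 3** ([SSV12, Chapters 1 and 3]). *Both classes are convex cones, closed under finite pointwise limits and convergent mixtures. Completely monotone functions are stable under products. If $B$ is a positive Bernstein function, then $f\mapsto f\circ B$ preserves each class. Finally (Bernstein's theorem), a continuous function $w$ on $[0,\infty)$ belongs to $\mathcal M$ if and only if $s\mapsto w(\sqrt s)$ is completely monotone.*

**Lemma 4.** *Let $\alpha\in(0,1]$ and $\tau:=\log(1/\alpha)$.*

(i) *We have $\partial_\alpha h_\alpha=-(M\circ G_\alpha)/\alpha$ and $0\le h_\alpha\le\tau M(0)$. Moreover, $\ell h_\alpha(\ell)\to\tau$ as $\ell\to\infty$.*

(ii) *The functions $M$, $M\circ G_\alpha$ and $h_\alpha$ belong to $\mathcal M$.*

(iii) *If $\alpha<1$, then $h_\alpha>0$, $0<G'_\alpha<1$ and $\omega_{G_\alpha}\in\mathcal M$.*

*Proof.* (i) Differentiating $\bar\Phi(G_\alpha(\ell))=\alpha\bar\Phi(\ell)$ in $\alpha$ gives the first identity. Since $h_1=0$,
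$$h_\alpha(\ell)=\int_0^\tau M\big(G_{e^{-y}}(\ell)\big)\,dy. \tag{11}$$
The other claims follow because $M$ is positive and decreasing, and $\ell M(\ell)\to1$.

(ii) For $w\in\mathcal M$, let $Kw(\ell):=\varphi(\ell)^{-1}\int_\ell^\infty w\varphi$. The substitution $x^2=s+v$ gives
$$Kw(\sqrt s)=\frac12\int_0^\infty\frac{w(\sqrt{s+v})}{\sqrt{s+v}}\,e^{-v/2}\,dv.$$
By Lemma 3, $K$ maps $\mathcal M$ into itself. In particular $M=K1\in\mathcal M$. The same formula shows that
$$B(s):=2\sqrt s\,M(\sqrt s)=\int_0^\infty\sqrt{\frac s{s+v}}\ e^{-v/2}\,dv.$$
This is a Bernstein function, because $s\mapsto s/(s+v)$ and the square root are Bernstein functions.

By (11), $\Gamma_y(s):=G_{e^{-y}}(\sqrt s)^2$ solves
$$\partial_y\Gamma_y=B(\Gamma_y),\qquad\Gamma_0(s)=s.$$
For fixed $s>0$, the function $B$ is positive, bounded and Lipschitz on $[s,\infty)$. Euler's scheme therefore converges:
$$\Gamma_\tau(s)=\lim_{k\to\infty}\Big(\mathrm{id}+\frac\tau kB\Big)^{\circ k}(s).$$
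Each iterate is a Bernstein function, so $\Gamma_\tau$ is one as well.

Composing $s\mapsto M(\sqrt s)$ with $\Gamma_\tau$ shows that $M\circ G_\alpha\in\mathcal M$. Then $h_\alpha\in\mathcal M$ by (11).

(iii) The positivity of $h_\alpha$ follows from (11), and that of $G_\alpha'$ from $G'_\alpha\cdot\varphi\circ G_\alpha=\alpha\varphi$. The latter identity also gives
$$\omega_{G_\alpha}\varphi=\varphi\circ G_\alpha-\alpha\varphi.$$
This function vanishes at infinity, and its derivative is $-\alpha h_\alpha\varphi$. Hence $\omega_{G_\alpha}=\alpha Kh_\alpha$ is a positive element of $\mathcal M$. Its positivity means that $G'_\alpha<1$. □
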